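\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[left=32mm,right=32mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\df}{\textbf}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}

\title{Local Tilings by Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite set of boxes in $\Z^d$. We ask whether their translates can
tile space by a local, translation-equivariant rule, or equivalently
whether they give a clopen tiling of the free part of the shift. This is
the tiling problem of Gao, Jackson, Krohne and Seward, previously solved
for $d\le2$. We solve it for $d=3$, and for cubes in every dimension.

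In the plane a local rule exists only when all large rectangles can be
tiled. The corresponding statement is false for every $d\ge3$. For example,
the cubes of sides $2$, $3$ and $5$ tile locally in all dimensions, although
it takes $d+1$ non-unit cubes to tile all large boxes.
\end{abstract}

\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Key words:} box tiling, continuous combinatorics,
factor map, finite dependence.}
\footnotetext{\textbf{AMS 2020 Mathematics Subject Classifications:}
03E15; 05B45; 37B51; 60G10.}

\section{Introduction}

Gao, Jackson, Krohne and Seward \cite{GJKS} raised the following tiling
problem. For which finite sets of boxes does the free part of the shift
$\{0,1\}^{\Z^d}$ admit a clopen tiling? Equivalently, when can $\Z^d$ be
tiled by a rule of bounded range with no preferred origin, whose only input
is a colouring that tells nearby sites apart? Gao and Jackson \cite{GJ}
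showed that such a rule can cut $\Z^d$ into arbitrarily large boxes, so it is
enough that every large box can be tiled. For $d=1$ this condition is also
necessary. The planar problem was solved by Chandgotia and Thorat \cite{CT}
using height functions, and there too the condition is necessary.
Measurable and Borel tilings are much easier to find: they exist as soon as
the side lengths in each direction have greatest common divisor $1$
\cite{Pri,Sah,CU}.

This article concerns $d\ge3$, where to our knowledge the problem was open.
The squares of sides $2$ and $3$ have no local rule in the plane. What about
the cubes of sides $2$, $3$ and $5$ in three dimensions, or in a hundred?
There are arbitrarily large boxes that they cannot tile, so no rule can
simply fill arbitrary large boxes one at a time. We will see that a local
rule exists nonetheless.

Here are the definitions. A \df{box} of \df{shape} $a=(a_1,\dots,a_d)$ is a
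translate of $\prod_i\{0,\dots,a_i-1\}$, and its \df{volume} is
$\prod_i a_i$. Let $\B$ be a finite non-empty set of shapes. A \df{tiling} of
a subset of $\Z^d$ is a partition into boxes with shapes in $\B$. (Rotations
are allowed only if listed in $\B$.) We use the supremum norm $|\cdot|$
throughout. An \df{$r$-colouring} with $N$ colours is a map
$c:\Z^d\to\{1,\dots,N\}$ such that $c(x)\ne c(y)$ whenever $0<|x-y|\le r$.
A function of a colouring is \df{local} if it commutes with translations and
its output at a site depends only on the colours within a fixed distance of
that site. We say that $\B$ \df{tiles locally} if, for some $r$ and every
$N$, there is a local map from $r$-colourings with $N$ colours to tilings of
$\Z^d$.

Call a set $S\subset[d]=\{1,\dots,d\}$ of coordinates \df{blocked} if there
are primes $(p_i)_{i\in S}$, not necessarily distinct, such that
\[
 \text{every $a\in\B$ has $p_i\mid a_i$ for some $i\in S$.}
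\]
We say that $\B$ has \df{coprime volumes} if no prime divides the volumes of
all its shapes. Our first result is the answer in three dimensions.

\begin{thm}[Dimension three]\label{T:three}
Let $d=3$. Then $\B$ tiles locally if and only if it has coprime volumes and
no pair of coordinates is blocked.
\end{thm}

For cubes we obtain a criterion in which the dimension does not appear.

\begin{thm}[Cubes]\label{T:cubes}
Let $d\ge2$, and let $\B$ consist of cubes. Then $\B$ tiles locally if and
only if for all primes $p$ and $q$ some cube in $\B$ has side coprime to $pq$.
\end{thm}

Both theorems follow from the next one.

\begin{thm}[General boxes]\label{T:general}
Let $d\ge2$, and let $\B$ be a finite non-empty set of shapes.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\B$ tiles locally, then it has coprime volumes and no pair of
coordinates is blocked.
\item If $d\ge3$, the volumes are coprime, and no set of $d-1$ coordinates is
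blocked, then $\B$ tiles locally.
\item Suppose that for all primes $p,q$ and every $i\in[d]$ there is $a\in\B$
with $p\nmid a_1\cdots a_d$ and $q\nmid a_i$. Then $\B$ tiles locally.
\end{enumerate}
\end{thm}

For arbitrary boxes in dimension $d\ge4$ these conditions leave a gap, which
we do not close; see Section~\ref{s:open}. The following examples illustrate
the results.

\begin{enumerate}
\item \textbf{Dominoes.} The $d$ rotations of $(2,1,\dots,1)$ all have even
volume, so they do not tile locally.
\item \textbf{Bars.} Take one bar in each direction $i$, of length $k_i\ge2$
and unit cross-section. For $d=2$ there is never a local rule. For $d\ge3$
there is one exactly when $\gcd(k_1,\dots,k_d)=1$. Thus in $\Z^3$ it
suffices to lengthen one of the three dominoes by one cell.
\item \textbf{Two cubes.} If both sides exceed $1$ and $d\ge2$, then every
pair of coordinates is blocked and there is no local rule.
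\item \textbf{Three cubes.} Any three cubes with pairwise coprime sides tile
locally in every dimension.
\end{enumerate}

Local rules also produce random tilings with strong independence properties.
For every $r$ there is a stationary finitely dependent $r$-colouring of
$\Z^d$ with finitely many colours \cite{HL}. There is also one that is a
finitary factor of an i.i.d.\ process, with a coding radius whose tail decays
as the reciprocal of a tower function \cite{HSW}. Local maps preserve both
properties, so each of our positive results yields random tilings of both
kinds.

\subsection{Further notation}

Let $M$ be the least common multiple of all side lengths in $\B$. The case
$M=1$ is trivial, so we assume $M>1$. For a prime $p\mid M$, let $M_p$ be
the largest divisor of $M$ coprime to $p$. The numbers $M_p$ have greatest
common divisor $1$. Write
\[
 G=(\Z/M\Z)^d,\qquad G_p=M_pG .
\]
Then $G_p$ is the Sylow $p$-subgroup of $G$, and $G=G_p\times H_p$ with
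$|H_p|=M_p^d$. A site and its residue in $G$ are denoted by the same letter.
A \df{$G$-map} is a continuous $G$-equivariant map.

The equivalence of local and clopen tilings is known \cite{Ber,GR}, and we
recall the reason. A clopen tiling is a continuous equivariant map from the
free part of $\{0,1\}^{\Z^d}$ to the space of tilings. The free part carries
a continuous $r$-colouring for each $r$, so a local rule gives a clopen
tiling. Conversely, every free continuous $\Z^d$-action on a zero-dimensional
Polish space maps continuously and equivariantly to the free part
\cite{Ber}. Apply this to the product, over $k\ge1$, of the spaces of
$k$-colourings with $(2k+1)^d$ colours. By compactness the resulting tiling
is a local function of the first $r$ colourings, for some $r$. These can be
obtained locally from any $r$-colouring by greedy recolouring.

\subsection{Lattices and charges}

Part of our argument resembles the work of Amir, Angel and Holroyd \cite{AAH} on
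multicolour Poisson matching. They split coloured points into families of
allowed types, and detect obstructions by assigning charges to colours. They
show that a population lying deep in the cone spanned by the types can be
split up as soon as it lies in the lattice spanned by them
\cite[Lemma~12]{AAH}. On large scales, therefore, only a coset of that
lattice matters. For intensities in the interior of the cone, a factor
matching of the line with light tails exists exactly when there is just one
coset \cite[Theorem~2]{AAH}.

We make a similar reduction to cosets, with residues in $G$ playing the part
of colours. Two things are new. Translations now permute the colours, and for
$d\ge3$ there is room to pass a non-zero coset from one block to another.

The relevant charges are those of de Bruijn \cite{dB}. If $S$ is blocked by
primes $(p_i)$, give site $x$ the charge
$\prod_{i\in S}\exp(2\pi\sqrt{-1}\,x_i/p_i)$. Every tile is then neutral. A
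box whose $i$th side is coprime to $p_i$ for all $i\in S$ is not, so it
cannot be tiled.

In the other direction, define a \df{type} to be a vector
$m=(m_1,\dots,m_d)$ of divisors of $M$. Call $m$ \df{available} if a box can
be tiled whenever all its sides are sufficiently large and its $i$th side is
divisible by $m_i$ for each $i$. Every shape in $\B$ is available, and so is
any type that is a coordinatewise multiple of an available type.

\begin{lemma}\label{L:types}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $S$ is not blocked, then the type equal to $1$ on $S$ and to $M$
elsewhere is available.
\item If the volumes are coprime, then $(M_p,\dots,M_p)$ is available for
each prime $p\mid M$.
\item Under the hypothesis of Theorem~\ref{T:general}(iii), the type in (b)
remains available when any one coordinate is replaced by $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
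Suppose that $m$ and $m'$ are available and differ only in coordinate $i$.
Every large multiple of $\gcd(m_i,m_i')$ equals $km_i+k'm_i'$ with $k$ and
$k'$ large. (This is the classical one-colour case of \cite[Lemma~12]{AAH}.)
Cutting a box in two across direction $i$ shows that the type with
$\gcd(m_i,m_i')$ in coordinate $i$ is also available.

In (a), the type equal to $M_{p_i}$ at each $i\in S$ and to $M$ elsewhere is
available for every choice of primes $p_i\mid M$. Take greatest common
divisors in one coordinate of $S$ after another. In (b), use a shape whose
volume is coprime to $p$. In (c), the type equal to $\gcd(M_p,M_q)$ at $i$
and to $M_p$ elsewhere is available for every prime $q\mid M$. Take the
greatest common divisor over $q$.
\end{proof}

In particular, all large boxes can be tiled if and only if $[d]$ is not
blocked, a criterion going back to \cite{KS,Bar}. Any $d$ or fewer non-unit
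cubes block $[d]$.

\paragraph{Structure of the paper.}
Section~\ref{s:obstructed} proves the necessary conditions.
Section~\ref{s:phases} reduces the construction of a local rule to that of a
$G$-map into a finite complex of cosets. Such maps are built in
Section~\ref{s:three} for Theorem~\ref{T:three}, and in
Section~\ref{s:cubes} for Theorem~\ref{T:cubes}. Section~\ref{s:open} lists
some questions.

\section{The obstructed case}\label{s:obstructed}

This part is a two-dimensional argument carried out on a slice, and we claim
no novelty for the method. The height function is of Conway--Lagarias type
\cite{CL,KK}, its use against local rules is due to \cite{CT}, and the passage
from a cocycle to commuting group elements is in the spirit of \cite{Sch}.

\begin{proof}[Proof of Theorem~\ref{T:general}(i)]
Suppose that $\B$ tiles locally, using $r$-colourings. For $k>r$, colour each
site by its residue modulo $k$. The resulting tiling is $k\Z^d$-periodic, so
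$k^d$ is a sum of volumes of tiles. This holds for all large $k$, so the
volumes are coprime.

Now suppose for a contradiction that $\{1,2\}$ is blocked by primes $p,q$.
Fix $N=(2r+1)^d+1$ and the corresponding rule. Intersect the tiling with the
plane $\Z^2\times\{0\}^{d-2}$, and regard each site $u$ of the plane as the
square $u+[0,1]^2$. Cut each resulting rectangle, in a way determined by its
shape, into horizontal $p\times1$ bars or vertical $1\times q$ bars.

Let $\Lambda=\langle\sigma,\tau\mid\sigma^p=\tau^q=1\rangle$. Along a path
that follows boundaries of bars, read $\sigma^{\pm1}$ for each step right or
left, and $\tau^{\pm1}$ for each step up or down. The word around any bar is
trivial, and every integer point is on the boundary of a bar. Hence all such
paths from $u$ to $v$ read the same element $h(u,v)\in\Lambda$, and
$h(u,v)h(v,w)=h(u,w)$. The increment $h(u,u+e_1)$ has the form
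$\tau^{-k}\sigma\tau^k$, and $h(u,u+e_2)$ has the form
$\sigma^{-k}\tau\sigma^k$. Both are determined by the colours within some
fixed distance $\rho$ of $u$. It follows that the image of $h(0,u)$ in the
abelianization $\Z/p\times\Z/q$ is $(u_1,u_2)$. Also, if $\|\gamma\|$ is the
number of $\sigma$-syllables in the reduced word for $\gamma$, then
$\|\cdot\|$ is subadditive and
\begin{equation}\label{e:lip}
 \|h(0,ke_1)\|\le k\qquad(k\ge0).
\end{equation}

Fix a proper colour pattern $\omega$ on the ball of radius $\rho$ in $\Z^d$.
Call $u\in\Z^2$ long if $|u|>2\rho+r$. We claim that for long $u$, the element
$h(0,u)$ takes a single value $\alpha(u)$ on all $r$-colourings that show
$\omega$ around both $0$ and $u$.

First change the colour of one site $z$ outside the two balls. The points of
the plane within distance $\rho$ of $z$ form a square, possibly empty, that
contains neither $0$ nor $u$. Multiplying increments along a lattice path
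that avoids this square shows that $h(0,u)$ is unchanged. Next, any one of
our colourings can be made to agree with any other on a given finite set by
such changes. Indeed, treat the sites in turn, and before giving a site its
target colour, recolour any sites within distance $r$ that hold that colour.
These sites are outside the balls and have not yet been treated, and $N$ is
large enough to recolour them. Since $h(0,u)$ depends on finitely many
colours, the claim follows.

Partial $r$-colourings extend greedily, so
$\alpha(u+v)=\alpha(u)\alpha(v)$ whenever $u$, $v$ and $u+v$ are long.
Therefore $s=\alpha((k+1)e_1)\alpha(ke_1)^{-1}$ is the same for all large
$k$, and \eqref{e:lip} gives $\|s^k\|\le k+O(1)$. Moreover $s$ commutes with
$t=\alpha(k'e_2)$, where we fix a large $k'\equiv1\pmod q$. The images of $s$
and $t$ in $\Z/p\times\Z/q$ are $(1,0)$ and $(0,1)$.

Commuting elements of a free product either lie in the same conjugate of a
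factor or are powers of one element \cite[Section~4.1]{MKS}. The images rule
out the first option, so $s=\gamma^j$ and $t=\gamma^{j'}$. Both coordinates
of the image of $\gamma$ are then non-zero. Hence $j$ is a non-zero multiple
of $q$, and the cyclic reduction of $\gamma$ involves both generators. This
gives $\|s^k\|\ge qk-O(1)$, a contradiction.
\end{proof}

\section{Phases}\label{s:phases}

A \df{phase} is a pair $(m,C)$, where $m$ is an available type and $C$ is a
coset of $\prod_i m_i\Z/M\Z$ in $G$. We usually write just $C$. A large box
$\prod_i[s_i,t_i)$ with $s,t\in C$ can be tiled. The \df{phase complex} $F$
has the phases as vertices, and a set of phases spans a simplex if they have
a common element. The group $G$ acts on $F$ by translation.

Let $E_k$ be the join of $k$ copies of $G$. Its vertex set is
$\{1,\dots,k\}\times G$, and its simplices are the sets of vertices with
distinct first coordinates. The group $G$ acts freely on $E_k$. Put
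$n=20^d$.

\begin{prop}\label{P:phases}
If there is a $G$-map from the $d$-skeleton of $E_n$ to $F$, then $\B$ tiles
locally.
\end{prop}

No local rule can select a single phase for the whole space. Instead, widely
spaced markers each propose their own residue, and the $G$-map interpolates
between the proposals. We use the following version of the marker regions of
\cite{GJ}. A \df{residue field} is a map $g:\Z^d\to G$, depending on the
colouring, such that $x\mapsto g(x)-x$ is local.

\begin{lemma}\label{L:markers}
Let $\ell\ge M$, $L=10n\ell$ and $r\ge10L$, and let $g$ be a residue field.
From an $r$-colouring we can locally construct a set of markers $v\in\Z^d$,
each with a rank in $\{1,\dots,n\}$ and a box
$Q_v=\prod_i[s_i(v),t_i(v))$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The boxes cover $\Z^d$, and $Q_v$ lies within distance $2L$ of $v$.
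\item If $v\ne w$ and $|v-w|\le10L$, then $v$ and $w$ have different ranks,
and for each $i$ the numbers $s_i(v),t_i(v),s_i(w),t_i(w)$ differ pairwise by
at least $\ell$.
\item $s(v)\equiv t(v)\equiv g(v)\pmod M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Go through the colours in order, making a site a marker unless there is
already a marker within distance $L$. Then markers are more than $L$ apart,
and every site is within distance $L$ of one. A ball of radius $10L$ contains
at most $n$ markers, so a second pass through the colours assigns ranks as in
(b).

Now go through the ranks in order. Choose $s_i(v)$ in $(v_i-2L,v_i-L]$ and
$t_i(v)$ in $(v_i+L,v_i+2L]$, each as small as possible subject to (c) and to
(b) for markers $w$ of lower rank. Each interval contains at least
$10n\ell/M-1$ integers with the required residue. At most $2n$ earlier choices
are relevant, and each excludes at most $3\ell/M$ of these integers. So a
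choice is always possible.
\end{proof}

The \df{cell} $R_v$ consists of the sites of $Q_v$ that lie in no box of lower
rank. The cells, some of which may be empty, partition $\Z^d$.

\begin{proof}[Proof of Proposition~\ref{P:phases}]
Let $\psi$ be the given $G$-map. Fix $\ell\ge M$ so that sides of length at
least $\ell$ count as sufficiently large for every available type, and let
$L=10n\ell$. We apply Lemma~\ref{L:markers} twice, first at a much larger
scale $\ell'$, to be chosen below, and then at scale $\ell$. We take
$r=100n\ell'$.

In the first application use the residue field $x\mapsto x$, and call the
cells $R'_v$. Define
\[
 w_v(x)=\max\bigl\{0,\ \ell'/3-\dist(x,R'_v)\bigr\},
\]
with $w_v=0$ for an empty cell. We claim that at most $d+1$ of these weights
are positive at any $x$. Let $Y$ be the ball of radius $\ell'/3$ about $x$.
Property (b) applies to any two markers whose boxes meet $Y$. A box that
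meets $Y$ without containing it has a face passing through $Y$, and by (b)
there is at most one such face for each coordinate direction. This accounts
for at most $d$ markers. Among the boxes containing $Y$, only that of lowest
rank can have a cell meeting $Y$. The claim follows.

Let $\theta(x)$ be the point of $E_n$ whose barycentric coordinate at the
vertex $(\operatorname{rank}v,\ v\bmod M)$ is proportional to $w_v(x)$, for
each $v$ with $w_v(x)>0$. By the claim, $\theta(x)$ lies in the $d$-skeleton.
Each $w_v$ is $1$-Lipschitz and $\sum_v w_v\ge\ell'/3$, so
\[
 \|\theta(x)-\theta(y)\|_1\le 12(d+1)|x-y|/\ell'.
\]
Let $f=\psi\circ\theta$, and let $\nu$ be the number of phases. By uniform
continuity of $\psi$, we can fix $\ell'$ so that corresponding barycentric
coordinates of $f(x)$ and $f(y)$ differ by less than $1/\nu$ whenever
$|x-y|\le4L$.

The phases with positive coordinate in $f(x)$ have a common element. Let
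$g(x)$ be the common element for which $g(x)-x$ comes first in a fixed
ordering of $G$. Since $\psi$ is equivariant, $g$ is a residue field. For each
$x$, some phase $C$ has coordinate at least $1/\nu$ in $f(x)$, and for this
phase
\begin{equation}\label{e:common}
 g(y)\in C\qquad\text{whenever }|y-x|\le4L .
\end{equation}

Now apply Lemma~\ref{L:markers} at scale $\ell$ with this field $g$. For each
marker $v$, cut $Q_v$ along the hyperplanes of all faces of all boxes $Q_w$
that meet it. The cell $R_v$ is a union of some of the pieces. The markers $w$
involved are within distance $4L$ of $v$. By (b), all sides of each piece are
at least $\ell$. By (c) and \eqref{e:common}, there is an available type $m$
such that the $i$th side of each piece is divisible by $m_i$. So each piece
can be tiled. Fixing one tiling for each of the finitely many possible shapes
of a piece gives a local rule.
\end{proof}

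\begin{remark*}
If $[d]$ is not blocked then $G$ itself is a phase, and a constant map will
do. With Theorem~\ref{T:general}(i), this recovers the planar criterion.
\end{remark*}

\section{Dimension three}\label{s:three}

We prove Theorem~\ref{T:general}(ii) for all $d\ge3$. There is a single
obstruction to the required $G$-map. Its coefficients lie in the group of
integer populations of residues modulo the lattice spanned by certain tileable
boxes, and it vanishes because the volumes are coprime. The use of coprime
integers to kill an equivariant obstruction is familiar from
\"Ozaydin's work on the topological Tverberg problem \cite{Oz}.

We need two standard facts. First, let $d\ge3$ and let $F'$ be a
$(d-2)$-connected $G$-complex. If the group cohomology
$H^d(G;H_{d-1}(F'))$ vanishes, then the $d$-skeleton of the contractible free
$G$-complex $\bigcup_kE_k$ has a $G$-map to $F'$ \cite[Section~II.3]{tD}.
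Second, since $G$ is abelian, multiplication by an element of $G$ on a
$G$-module $\Gamma$ induces the identity on $H^*(G;\Gamma)$
\cite[Section~III.8]{Br}.

\begin{proof}[Proof of Theorem~\ref{T:general}(ii)]
By Lemma~\ref{L:types}(a), every hyperplane $\{x\in G:x_i=c\}$ is a phase.
These phases span a subcomplex $J$ of $F$, which is the join of $d$ copies of
$\Z/M\Z$. By Lemma~\ref{L:types}(b), every coset $C$ of every $G_p$ is also a
phase. The hyperplanes meeting $C$ span a subcomplex $J_C\subset J$, the join
of the $d$ coordinate projections of $C$. Since $C$ is a product set, $F$
contains the cone over $J_C$ with apex $C$. Let $F'$ be the union of $J$ and
all these cones. It is a $G$-invariant subcomplex of $F$.

A join of $d$ non-empty finite sets is $(d-2)$-connected. Its homology in
degree $d-1$ is naturally the tensor product of the groups of zero-sum integer
functions on the sets. By van Kampen's theorem $F'$ is simply connected. The
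exact sequence
\[
 \bigoplus_C\widetilde H_j(J_C)\to\widetilde H_j(J)\to\widetilde H_j(F')
 \to\bigoplus_C\widetilde H_{j-1}(J_C)
\]
and the Hurewicz theorem then show that $F'$ is $(d-2)$-connected, and that
$\Gamma:=H_{d-1}(F')$ is the quotient of $H_{d-1}(J)$ by the images of the
groups $H_{d-1}(J_C)$.

Write $\Z[G]=\Z[z_1,\dots,z_d]/(z_1^M-1,\dots,z_d^M-1)$, and set
\[
 \delta=\prod_i(z_i-1),\qquad
 \xi_p=\prod_i\bigl(1+z_i+\dots+z_i^{M_p-1}\bigr).
\]
Thus $\xi_p$ is the population of residues in a cube of side $M_p$. We have
$H_{d-1}(J)=\delta\Z[G]$. As $C$ ranges over the cosets of $G_p$, the groups
$H_{d-1}(J_C)$ generate $\prod_i(z_i^{M_p}-1)\Z[G]=\xi_p\delta\Z[G]$. Hence
\[
 \Gamma=\delta\Z[G]\Big/\sum_{p\mid M}\xi_p\,\delta\Z[G].
\]
Each $\xi_p$ annihilates $\Gamma$, and so induces zero on $H^d(G;\Gamma)$. But
$\xi_p$ is a sum of $M_p^d$ elements of $G$, so it also induces multiplication
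by $M_p^d$. These integers have greatest common divisor $1$, and therefore
$H^d(G;\Gamma)=0$. We obtain a $G$-map from the $d$-skeleton of $E_n$ to
$F'\subset F$, and Proposition~\ref{P:phases} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:three}]
Take $d=3$ in Theorem~\ref{T:general}(i) and (ii).
\end{proof}

\section{Cubes}\label{s:cubes}

With only three cubes in a high dimension, triples of coordinates are blocked
and the preceding argument does not apply. Obstructions may now arise in
every degree from $3$ to $d$. The next proposition removes them all at once.

\begin{prop}\label{P:all}
Suppose that $F$ is simply connected, and that for each prime $p\mid M$ it has
a non-empty connected $G$-invariant subcomplex $F_p$ that is fixed pointwise
by $G_p$. Then there is a $G$-map $E_k\to F$ for every $k$.
\end{prop}

The proof uses an equivariant self-map that is null-homotopic. Such maps, for
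groups not of prime power order, go back to Conner and Floyd \cite{CF}, and
are responsible for the failure of Borsuk--Ulam theorems for these groups
\cite{Bts}. We construct the one we need directly.

For each prime $p\mid M$, let $X_p$ be the graph with vertex set $G/G_p$ and
one directed edge for each ordered pair of distinct vertices. Form a connected
graph $X$ from the disjoint union of the $X_p$ by adding a vertex for each
$g\in G$, with an edge to the image of $g$ in each $X_p$. The group $G$ acts on
$X$. The subgroup $G_p$ fixes $X_p$ pointwise, and permutes all other vertices
and edges freely. For each loop in a finite generating set of $\pi_1(X)$,
attach a free $G$-orbit of discs along its translates. This gives a finite,
simply connected, $2$-dimensional $G$-complex $K$.

\begin{lemma}\label{L:null}
There is a $G$-map $\phi:K\to K$ that is homotopic, non-equivariantly, to a
constant.
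\end{lemma}

\begin{proof}
Let $C_1,C_2$ be the cellular chain groups of $K$, and let $Z_1\subset C_1$ be
the group of cycles. We first define $\phi$ on chains.

Fix $p$. Extend a spanning tree of $X_p$ to a $G_p$-invariant spanning tree of
$X$, by repeatedly adding the $G_p$-orbit of an edge that leads to a new
vertex. No cycle is created, because $G_p$ acts freely outside $X_p$. Let
$\kappa_p:C_1\to Z_1$ send each edge to the cycle it forms with this tree,
tree edges being sent to $0$. Then $\kappa_p$ commutes with $G_p$ and is the
identity on $Z_1$.

Let $\mu_p$ agree with $\kappa_p$ on the edges of $X_p$ and vanish on all
other edges. Its values are cycles in $X_p$. Let $\beta_p$ agree with
$\kappa_p$ on one edge from each $G_p$-orbit outside $X_p$, and vanish on all
other edges. Then
\[
 \kappa_p=\mu_p+\sum_{g\in G_p}g\beta_pg^{-1}.
\]
Conjugate by $h\in H_p$ and sum over $h$. Writing
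$T_p=\sum_{h\in H_p}h\mu_ph^{-1}$, which commutes with $G$, we find
\[
 M_p^d\cdot\id=T_p+\sum_{g\in G}g\beta_pg^{-1}\qquad\text{on }Z_1 .
\]
Choose integers $c_p$ with $\sum_pc_pM_p^d=1$. Let
$\phi_1=\id-\sum_pc_pT_p:C_1\to C_1$ and $\beta=\sum_pc_p\beta_p$. Then
\begin{equation}\label{e:norm}
 \phi_1=\sum_{g\in G}g\beta g^{-1}\qquad\text{on }Z_1 .
\end{equation}
The map $\partial:C_2\to Z_1$ is onto and $Z_1$ is free abelian, so there is a
homomorphism $\beta':Z_1\to C_2$ with $\partial\beta'=\beta$ on $Z_1$. Define
\[
 \phi_2=\Bigl(\sum_{g\in G}g\beta'g^{-1}\Bigr)\partial:C_2\to C_2 .
\]
This map commutes with $G$, vanishes on $2$-cycles, and satisfies
$\partial\phi_2=\phi_1\partial$ by \eqref{e:norm}.

We now realize these homomorphisms by a cellular $G$-map $\phi$. Let $\phi$ be
the identity on all vertices and on all edges outside the graphs $X_p$. For an
edge $e$ of $X_p$, the chain $\phi_1(e)$ is $e$ plus a cycle in the connected
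graph $X_p$. It is therefore the chain of a path in $X_p$ with the same
endpoints as $e$. Map one edge from each $G$-orbit to such a path, and extend
equivariantly. This is consistent, since the stabilizer $G_p$ of the edge
fixes the path.

Next take one disc $D$ from each orbit. As $K$ is simply connected, $\phi$
extends over $D$. The chain of this extension differs from $\phi_2(D)$ by a
$2$-cycle. By the Hurewicz theorem every $2$-cycle is represented by a sphere,
so we can alter the extension to have chain exactly $\phi_2(D)$. Extend
equivariantly to the other discs.

The map $\phi$ induces zero on $H_2(K)\cong\pi_2(K)$. Since $K$ is homotopy
equivalent to a wedge of $2$-spheres, $\phi$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:all}]
There is a $G$-map $K\to F$, which we build one orbit of cells at a time. The
group $G/G_p$ acts freely on $X_p$ and also acts on the connected complex
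$F_p$, so $X_p$ maps equivariantly into $F_p$. The remaining cells of $K$ are
permuted freely and have dimension at most $2$. The map extends over them
because $F$ is simply connected.

It remains to find $G$-maps $f_k:E_k\to K$. Take $f_1$ to be any orbit map.
The complex $E_{k+1}$ is obtained by attaching to $E_k$ one cone over $E_k$
for each element of $G$, and $G$ permutes these cones freely. By
Lemma~\ref{L:null}, the $G$-map $\phi\circ f_k$ is null-homotopic, so it
extends over one cone. Extending equivariantly to the others gives $f_{k+1}$.
\end{proof}

Finally we relate the topology of $F$ to the arithmetic of $\B$.

\begin{lemma}\label{L:simply}
If $d\ge2$ and no pair of coordinates is blocked, then $F$ is simply connected.
\end{lemma}

\begin{proof}
By Dowker's theorem \cite{Dow}, $F$ is homotopy equivalent to the complex with
vertex set $G$ whose simplices are the subsets of phases. Each phase is a
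product set. So each edge of this complex is homotopic, inside a simplex, to a
path whose steps each change one coordinate. By Lemma~\ref{L:types}(a), every
translate of a $2$-dimensional coordinate plane in $G$ is a simplex. Thus the
complex is connected. Moreover, consecutive steps in different directions can
be exchanged, and consecutive steps in the same direction can be merged. A
closed path therefore reduces to one with at most one step in each direction,
and such a closed path is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}(iii)]
The hypothesis implies that no pair is blocked, so $F$ is simply connected by
Lemma~\ref{L:simply}. Fix a prime $p\mid M$. By Lemma~\ref{L:types}(b) and
(c), the cosets of $G_p$ are phases, and so are the cosets of
$G_p+\langle e_i\rangle$ for each $i$. Let $F_p$ be the subgraph of $F$ that
joins each phase of the first kind to the phases of the second kind containing
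it. This graph is $G$-invariant and is fixed pointwise by $G_p$. It is
connected because $e_1,\dots,e_d$ generate $G$. Now apply
Propositions~\ref{P:all} and~\ref{P:phases}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cubes}]
For cubes, the stated condition is the hypothesis of
Theorem~\ref{T:general}(iii). If it fails for $p$ and $q$, then these primes
block $\{1,2\}$, and Theorem~\ref{T:general}(i) excludes a local rule.
\end{proof}

\section{Open questions}\label{s:open}

\paragraph{General boxes in higher dimensions.}
Are the conditions of Theorem~\ref{T:general}(i) sufficient for every $d$? A
test case for $d=4$ is the cube of side $3$ together with the four rotations
of $(2,2,2,1)$. It satisfies those conditions, but the hypotheses of (ii) and
(iii) both fail.

\paragraph{Finite dependence.}
For $d\ge3$, can a set of boxes admit a stationary finitely dependent random
tiling without tiling locally?

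\paragraph{Explicit rules.}
Our construction gives no useful bound on the range of the rule. Is there a
rule for the cubes of sides $2$, $3$ and $5$ in which $r$ grows only
polynomially with $d$?

\end{document}
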